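\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition*}{Definition}
\newtheorem{problema}{Problem}
\newtheorem{thm}{Theorem}

\newcommand{\Adv}{{\bf Adv}}
\newcommand{\Opt}{{\bf Opt}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Optimal Advantage of Permutation-to-Function Conversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A block cipher can be converted to a Pseudo Random Function (PRF) that is secure beyond the birthday bound by giving up part of its output. If $m$ bits are truncated from a random permutation of $\{0,1\}^n$, the result withstands $\Theta(2^{(n+m)/2})$ queries, by the work of Stam and of Gilboa and Gueron. We determine what can be achieved at the same cost by any other method. Among all constructions that make $w$ (possibly adaptive) calls to the permutation and output $wn-m$ bits, the smallest possible distinguishing advantage with $q\geq 2$ queries is
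\begin{equation*}
\Theta\left(\min\left\{\frac{(wq)^2}{2^n},\,\frac{wq}{2^{\frac{n}{2}+m}},\,1\right\}\right)
\end{equation*}
whenever $0\le m\leq \frac n2-\log_2w-O(1)$. Thus every discarded bit is worth exactly one bit of security, twice what truncation obtains for it. The optimum is attained by explicit constructions. In particular, a single call to the permutation suffices for a PRF with $n$-bit inputs, $n/2$-bit outputs and advantage $O(q/2^n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\B_k:=\{0,1\}^k$, and let $F$ be a random function from a finite set of inputs to $\B_\ell$. An adversary is given query access either to $F$ or to a uniformly random function with the same domain and range. It makes at most $q$ adaptive queries and then accepts or rejects. The {\em advantage} $\Adv_F(q)$ is the largest possible difference between the two acceptance probabilities. It measures the quality of $F$ as a Pseudo Random Function (PRF). We place no computational restrictions on the adversary.

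In practice, PRFs are often built from a block cipher, modeled as a uniformly random permutation $\pi$ of $\B_n$. The permutation itself is recognized after about $2^{n/2}$ queries, because it has no collisions. To pass this birthday bound, one outputs fewer bits than one draws from $\pi$.

\begin{definition*}
An $(n,m,w)$-conversion is a deterministic algorithm $F$ that, on each input, makes $w$ calls to a uniformly random permutation $\pi$ of $\B_n$ and outputs $wn-m$ bits. Each call may depend arbitrarily on the input and on the answers to earlier calls. The output is an arbitrary function of the input and all the answers.
\end{definition*}

We call $m$ the number of {\em discarded bits}. The simplest example, proposed by Hall et al.\ \cite{Hall}, is the truncated permutation $\texttt{TRUNC}_{n,m}\circ\pi$, where $\texttt{TRUNC}_{n,m}$ deletes the last $m$ bits. Let $\Opt_{n,m,w}(q)$ be the minimum of $\Adv_F(q)$ over all $(n,m,w)$-conversions with $\lfloor 2^n/w\rfloor$ inputs. The choice of a conversion leads to two problems.

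\begin{problema}\label{problem1}
What is the order of magnitude of $\Opt_{n,m,w}(q)$? In particular, is truncation the best way to discard $m$ bits?
\end{problema}

\begin{problema}\label{problem2}
For fixed $w$, how many bits must be discarded in order to get full $n$-bit security, i.e., advantage $o(1)$ whenever $q=o(2^n)$?
\end{problema}

Truncation itself is well understood. Upper bounds on its advantage were given in \cite{Hall} and \cite{BI}, and it was observed in \cite{GGM} that a better one follows from a theorem of Stam \cite{Stam}. Gilboa and Gueron \cite{GG} proved a matching lower bound, so that for $q\geq2$,
\begin{equation}\label{eq:GG}
\Adv_{\texttt{TRUNC}_{n,m}\circ\pi}(q)=\Theta\left(\min\left\{\frac{q^2}{2^n},\,\frac{q}{2^{\frac{n+m}{2}}},\,1\right\}\right).
\end{equation}
Mennink \cite{Men} showed that Stam's upper bound remains valid when truncation is replaced by any balanced post-processing. The Summation-Truncation Hybrid of Gunsing and Mennink \cite{GM} attains the security of truncation while discarding only $m$ bits from two calls, and Dutta and List \cite{DL} analyzed its extension to more calls. The outputs of these hybrids include $n-m$ bits of an output of the permutation. By \eqref{eq:GG}, they too are distinguished with $O(2^{(n+m)/2})$ queries.

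Full security is known for conversions that discard a whole block. These include the sum of two permutations \cite{BKR,DHT,Eb,Din1}, Iwata's XORP \cite{Iw}, and Dinur's LXoP \cite{Din2}; see \cite{BGGJ} for recent results and further references. To our knowledge, no conversion with $m<n$ has been shown to withstand more than $O(2^{(n+m)/2})$ queries, and no attack has been given that applies to all conversions with given parameters. For permutation-based hash functions, general tradeoffs of this kind go back to Rogaway and Steinberger \cite{RS}.

\medskip
We show that the exponent $\frac{n+m}2$ is not optimal, and that the correct one is $\frac n2+m$.

\begin{thm}\label{thm:main}
There is an absolute constant $\eta>0$ such that if $m\geq 0$, $w2^m\leq\eta2^{n/2}$ and $2\leq q\leq 2^n/w$, then
\begin{equation*}
\Opt_{n,m,w}(q)=\Theta\left(\min\left\{\frac{(wq)^2}{2^n},\,\frac{wq}{2^{\frac{n}{2}+m}},\,1\right\}\right).
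\end{equation*}
\end{thm}

Here and throughout, all implied constants are absolute. In particular, they do not depend on $w$.

The optimum is attained, for all $q$ simultaneously, by the following conversions. For $w=1$ and $m\leq n/2$, split each $z\in\B_n$ into $z_L\in\B_{n-m}$ and $z_R\in\B_m$. Regard both parts as elements of the field $\F_{2^{n-m}}$, after padding $z_R$ with zeros. For $x\in\B_n$ let
\begin{equation}\label{eq:F1}
F_1(x):=y_L+x_Ly_R+x_Ry_R^2,\qquad\text{where } y=\pi(x).
\end{equation}
The dependence of the post-processing on $x$ is essential, since a fixed balanced map composed with $\pi$ has the same distribution as the truncated permutation.

For $w\geq2$, identify $\B_n$ with $\F_{2^n}$. For an integer $0\leq x<\lfloor 2^n/w\rfloor$, let $y_1,\ldots,y_w$ be the values of $\pi$ at the binary representations of $wx,\ldots,wx+w-1$, and let
\begin{equation}\label{eq:Fw}
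F_w(x):=\Big(y_1+y_2,\;\ldots,\;y_1+y_w,\;\texttt{TRUNC}_{n,m}\big((y_1+y_2)y_1\big)\Big).
\end{equation}
This is XORP with $n-m$ additional output bits. They are obtained from $y_1$ by a standard universal hash function in the sense of \cite{CW}, keyed by the first output block.

\begin{thm}\label{thm:upper}
\begin{enumerate}
\item[(a)] If $0\leq m\leq n/2$, then for every $q$,
\begin{equation*}
\Adv_{F_1}(q)\leq\frac{100\,q}{2^{\frac n2+m}}.
\end{equation*}
\item[(b)] If $w\geq2$ and $0\leq m<n$, then for every $q$,
\begin{equation*}
\Adv_{F_w}(q)=O\left(\frac{wq}{2^{\frac n2+m}}+\frac{w^2q}{2^n}\right).
\end{equation*}
\end{enumerate}
\end{thm}

For example, the key derivation of AES-GCM-SIV \cite{GL} uses truncation with $n=128$ and $m=64$, for which Stam's bound has order $q/2^{96}$. With the same call and the same output length, $F_1$ has advantage at most $100q/2^{128}$.

We prove the matching attack in a wider model. A conversion may use several independent permutations $\pi_1,\ldots,\pi_k$, with its $j$-th call addressed to a prescribed permutation $\pi_{c(j)}$. If $w_i$ of the $w$ calls are addressed to $\pi_i$, put $\omega:=(\sum_iw_i^2)^{1/2}$. Thus $\sqrt w\leq\omega\leq w$, and $\omega=w$ for a single permutation.

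\begin{thm}\label{thm:lower}
There is an absolute constant $\eta>0$ with the following property. Let $F$ be an $(n,m,w)$-conversion, possibly with several permutations, such that $m\geq 0$ and $\omega2^m\leq\eta2^{n/2}$. For every set of $q\geq2$ inputs, the total variation distance between the distribution of the values of $F$ at these inputs and the uniform distribution is
\begin{equation*}
\Omega\left(\min\left\{\frac{(\omega q)^2}{2^n},\,\frac{\omega q}{2^{\frac{n}{2}+m}},\,1\right\}\right).
\end{equation*}
\end{thm}

Theorems \ref{thm:upper} and \ref{thm:lower} settle Problem \ref{problem2}: for every fixed $w$, it is necessary and sufficient to discard $\frac n2-O(1)$ bits. Theorem \ref{thm:main} settles Problem \ref{problem1} up to that point. We do not determine the exact order of the advantage for larger $m$. Note also that our model allows neither inverse calls nor secret keys other than the permutations, and that we make no claim about the running time of the attack.

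\smallskip
The exponent has a simple explanation when $w=1$. Each reply confines the value of $\pi$ to a set of $2^m$ candidates. As in \cite{Hall,GG}, the adversary tries to notice that about $q^2/2^n$ collisions are missing. A collision would cause two candidate sets to intersect. For truncation, two sets intersect by chance with probability $2^{m-n}$. For \eqref{eq:F1} this probability has order $2^{2m-n}$, so the missing collisions are hidden by much larger fluctuations. It cannot be raised further, because a set of size $2^m$ meets at most $2^m$ parts of any partition. Turning this into a proof requires control of adaptive adversaries in Theorem \ref{thm:upper}, and of adaptive, overlapping and unbalanced conversions in Theorem \ref{thm:lower}.

\section{Notation and Preliminaries}\label{sec:notation}

Throughout,
\begin{equation*}
N:=2^n,\qquad r:=2^m,\qquad (N)_k:=N(N-1)\cdots(N-k+1),\qquad [k]:=\{1,\ldots,k\}.
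\end{equation*}
The {\em distance} between two distributions is their total variation distance. A map is {\em balanced} if all points of its codomain have equally many preimages. We may assume that adversaries are deterministic and never repeat a query.

We use the following consequence of Burkholder's inequality \cite{Bur} and Doob's maximal inequality. If $(M_t)$ is a real martingale with $M_0=0$, then
\begin{equation}\label{eq:Burk}
\Big(\E\max_tM_t^4\Big)^{1/2}\leq16\Big(\E\Big[\Big(\sum_t(M_t-M_{t-1})^2\Big)^2\Big]\Big)^{1/2}.
\end{equation}

The proof of Theorem \ref{thm:lower} requires some facts about drawing tuples without replacement. Fix finite sets $U_1,\ldots,U_k$, called urns, and a map $c:[w]\to[k]$. Let $W$ be the set of tuples $y\in\prod_jU_{c(j)}$ whose entries from the same urn are distinct. Two tuples {\em clash}, written $y\sim y'$, if $y_j=y'_{j'}$ for some $j,j'$ with $c(j)=c(j')$. Permutations of the urns act transitively on $W$ and preserve clashes, so every tuple clashes with the same fraction $\theta$ of $W$. For functions on $W$, write $\langle\varphi,\psi\rangle:=\E_y\,\varphi(y)\psi(y)$ and $\|\varphi\|^2:=\E_y|\varphi(y)|^2$, where $y$ is uniform in $W$.

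A sequence of tuples is {\em fresh} if no two of its terms clash. A {\em random fresh sequence} is uniform among the fresh sequences of a given length. The number of ways to extend a fresh sequence depends only on its length. Hence every subsequence of a random fresh sequence is a random fresh sequence, and each term is uniform in $W$. Given $u$ of the terms, the others form a random fresh sequence for the urns from which the used values have been removed. The tuples that remain form a fraction at least $1-u\theta$ of $W$, and their clash probability is at most $\theta/(1-u\theta)$. In particular, if $u\theta\leq\frac12$, then
\begin{equation}\label{eq:dom}
\text{the law of a term, given $u$ other terms, is at most twice the uniform law on $W$.}
\end{equation}

\begin{lemma}\label{lem:fresh}
Let $(y^1,\ldots,y^u)$ be a random fresh sequence, where $u\theta\leq\frac14$. Let $h$ be the indicator of the set of tuples that clash with at least one $y^s$.
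\begin{enumerate}
\item[(a)] If $Z,Z_1,\ldots,Z_u$ are complex functions of the sequence and $Z_s$ does not depend on $y^s$, then $\Var Z\leq2\sum_s\E|Z-Z_s|^2$.
\item[(b)] If $\varphi:W\to{\mathbb C}$ has mean zero, then $\E|\langle h,\varphi\rangle|^2\leq2u\theta^2\|\varphi\|^2$.
\item[(c)] If $\varphi_1,\ldots,\varphi_u:W\to{\mathbb C}$ have modulus at most $1$, then
\begin{equation*}
\Big|\E\prod_{t}\varphi_t(y^t)-\prod_t\E\varphi_t\Big|\leq2\sqrt u\,\theta\sum_t\|\varphi_t-\E\varphi_t\|.
\end{equation*}
\end{enumerate}
\end{lemma}

The proof is a standard coupling argument and is given in the appendix.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We begin with $F_1$. For fixed $x$, the right-hand side of \eqref{eq:F1} is a surjective $\F_2$-linear function of $y$. Its kernel
\begin{equation*}
K_x:=\{(x_Lz+x_Rz^2,\,z)\mid z\in\B_m\}
\end{equation*}
has $r$ elements. As in the construction of Gabidulin codes \cite{Gab}, we use the fact that a nonzero polynomial of degree at most $2$ has at most two roots. Writing $K_x^\perp$ for the dual of $K_x$ in $\F_2^n$, we get for $x\neq x'$,
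\begin{equation}\label{eq:kernels}
|K_x\cap K_{x'}|\leq2,\qquad|K_x^\perp\cap K_{x'}^\perp|=\frac{N}{|K_x+K_{x'}|}\leq\frac{2N}{r^2}.
\end{equation}

Fix an adversary with queries $x_1,\ldots,x_q$, and identify the $t$-th reply with a coset $C_t$ of $K_{x_t}$. Call a sequence of sets {\em light} if every point lies in at most $r/8$ of them. Let $\tau$ be the first $t$ for which $(C_1,\ldots,C_t)$ is not light, or $q$ if there is no such $t$. For $t\le q$, the event $\{t\leq\tau\}$ says that $(C_1,\ldots,C_{t-1})$ is light. When the adversary interacts with $F_1$, put
\begin{equation*}
v_t(z):=\Pr\big(z\notin\{\pi(x_1),\ldots,\pi(x_t)\}\mid C_1,\ldots,C_t\big),\qquad\Delta_t:=v_{t-1}-v_t,
\end{equation*}
and write $v_t(C):=\sum_{z\in C}v_t(z)$. The next lemma describes what the adversary learns from one reply.

\begin{lemma}\label{lem:update}
If $t\leq\tau$, then $v_{t-1}\geq\frac12$ everywhere, and for every $z\in\B_n$,
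\begin{equation*}
\Delta_t(z)=\one_{C_t}(z)\frac{v_{t-1}(z)^2}{v_{t-1}(C_t)}+\gamma_t(z),\qquad\text{where }\ 0\leq\gamma_t(z)\leq\frac4{r^2}.
\end{equation*}
\end{lemma}

We prove Lemma \ref{lem:update} in Section \ref{sec:update}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(a)]
Let $\delta:=q/(r\sqrt N)$. We may assume that $\delta\leq\frac1{100}$, and then $q/N=\delta r/\sqrt N\leq\frac1{100}$. If $r\leq64$, the birthday bound gives $\Adv_{F_1}(q)\leq q^2/(2N)=\delta^2r^2/2\leq21\delta$. So assume that $r\geq128$.

When the replies are uniform, the number of cosets $C_t$ that contain a given point is binomial with parameters $q$ and $r/N$. The probability that $(C_1,\ldots,C_q)$ is not light is then at most
\begin{equation*}
N\binom q{r/8}\Big(\frac rN\Big)^{r/8}\leq N\Big(8e\delta\frac r{\sqrt N}\Big)^{r/8}\leq r^2(8e\delta)^{r/8}\leq22\delta r^24^{1-r/8}\leq\delta.
\end{equation*}
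We may assume that the adversary accepts the uniform function with the larger probability. The event that it accepts and $(C_1,\ldots,C_q)$ is light is determined by $(C_1,\ldots,C_\tau)$. Hence its advantage is at most $\delta+d$, where $d$ is the distance between the two distributions of $(C_1,\ldots,C_\tau)$.

From now on, all expectations refer to the interaction with $F_1$. For $f:\B_n\to{\mathbb R}$, let $|f|_2^2:=\sum_zf(z)^2$ and $\widehat f(\alpha):=\sum_zf(z)(-1)^{\alpha\cdot z}$. Put $V_t:=K_{x_t}^\perp$ and $p_t:=v_t/(N-t)$. Given the first $t-1$ replies, $\pi(x_t)$ has distribution $p_{t-1}$. By Parseval's identity, the $\chi^2$-divergence of the $t$-th reply from uniform is therefore $\sum_{\alpha\in V_t\setminus\{0\}}\widehat p_{t-1}(\alpha)^2$. As in \cite{Stam,DHT}, Pinsker's inequality, the chain rule, and the bound of relative entropy by $\chi^2$-divergence yield
\begin{equation}\label{eq:chi}
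2d^2\leq\E\sum_{t\leq\tau}\ \sum_{\alpha\in V_t\setminus\{0\}}\widehat p_{t-1}(\alpha)^2.
\end{equation}
Let $\E_{t-1}$ denote expectation given the first $t-1$ replies. We have $\E_{t-1}v_t=v_{t-1}-p_{t-1}=(N-t)p_{t-1}$. So $(p_t)$ is a martingale that starts at the uniform distribution, and
\begin{equation}\label{eq:increment}
p_t-p_{t-1}=-\frac{\Delta_t-\E_{t-1}\Delta_t}{N-t},\qquad N-t\geq\frac N2.
\end{equation}

We first show that $\Delta_t$ is close to a multiple of $\one_{C_t}$. Let $t\leq\tau$. The entries of $\Delta_t$ sum to $1$, and by Lemma \ref{lem:update} they lie between $0$ and $\frac2r+\frac4{r^2}\leq\frac3r$. The entries of $\gamma_t$ sum to at most $1$. Hence
\begin{equation}\label{eq:norms}
|\widehat\Delta_t(\alpha)|\leq1,\qquad|\Delta_t|_2^2\leq\frac3r,\qquad|\gamma_t|_2^2\leq\frac4{r^2}.
\end{equation}
Let $\bar v_{t-1}:=(N-t+1)/N$ be the average of $v_{t-1}$. By \eqref{eq:increment}, \eqref{eq:norms} and the orthogonality of martingale increments,
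\begin{equation*}
\E\,\one_{\{t\leq\tau\}}|v_{t-1}-\bar v_{t-1}|_2^2\leq N^2\,\E|p_{\min\{t-1,\tau\}}-p_0|_2^2\leq\frac{12q}r.
\end{equation*}
Define $e_t:=\Delta_t-\one_{C_t}\bar v_{t-1}^2/v_{t-1}(C_t)$. For $t\leq\tau$, Lemma \ref{lem:update} gives
\begin{equation*}
|e_t|_2^2\leq\frac8{r^2}+\frac{32}{r^2}\sum_{z\in C_t}(v_{t-1}(z)-\bar v_{t-1})^2.
\end{equation*}
Given the earlier replies, each point lies in $C_t$ with probability at most $2r/N$. Therefore,
\begin{equation}\label{eq:error}
\E\,\one_{\{t\leq\tau\}}|e_t|_2^2\leq\frac8{r^2}+\frac{32}{r^2}\cdot\frac{2r}N\cdot\frac{12q}r\leq\frac{16}{r^2}.
\end{equation}

For $\alpha\neq0$, write $\widehat p_{\min\{t,\tau\}}(\alpha)=a_t(\alpha)+b_t(\alpha)$. Here $a_t(\alpha)$ is the sum of the increments $\widehat p_s(\alpha)-\widehat p_{s-1}(\alpha)$ over $s\leq\min\{t,\tau\}$ with $\alpha\in V_s$, and $b_t(\alpha)$ is the sum over $s\leq\min\{t,\tau\}$ with $\alpha\notin V_s$. Both are martingales, since $V_s$ and $\{s\leq\tau\}$ are determined by the first $s-1$ replies. If $\alpha\notin V_s$, then $\widehat\one_{C_s}(\alpha)=0$, so $\widehat\Delta_s(\alpha)=\widehat e_s(\alpha)$. By \eqref{eq:increment}, \eqref{eq:error} and Parseval's identity,
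\begin{equation}\label{eq:b}
\sum_{t=1}^q\sum_{\alpha\neq0}\E\,b_{t-1}(\alpha)^2\leq q\cdot\frac4{N^2}\sum_{s=1}^qN\,\E\,\one_{\{s\leq\tau\}}|e_s|_2^2\leq64\delta^2.
\end{equation}

To treat $a_t$, fix $\alpha\neq0$. Let $k(\alpha):=\#\{t\leq\tau\mid\alpha\in V_t\}$ and $\nu:=\max\{k(\alpha)-1,0\}$. The increments of $a_t(\alpha)$ have modulus at most $4/N$. Remove the increment at the first time $t$ with $\alpha\in V_t$. What remains is a martingale $(M_t)$ with at most $\nu$ nonzero increments. At that first time we also have $a_{t-1}(\alpha)=0$. Hence, by the Cauchy--Schwarz inequality and \eqref{eq:Burk},
\begin{equation*}
\E\sum_{t\leq\tau:\,\alpha\in V_t}a_{t-1}(\alpha)^2\leq\E\Big[\nu\Big(\frac{32}{N^2}+2\max_tM_t^2\Big)\Big]\leq\frac{32\,\E\nu+512\,\E\nu^2}{N^2}\leq\frac{544}{N^2}\,\E\,k(\alpha)(k(\alpha)-1).
\end{equation*}
However the queries are chosen, \eqref{eq:kernels} implies that
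\begin{equation*}
\sum_{\alpha\neq0}k(\alpha)(k(\alpha)-1)\leq\sum_{s\neq t}|V_s\cap V_t|\leq\frac{2q^2N}{r^2}.
\end{equation*}
Together with \eqref{eq:chi} and \eqref{eq:b}, this gives $2d^2\leq2(1088+64)\delta^2$. So $d\leq34\delta$, and the advantage is at most $35\delta$.
\end{proof}

For $w\geq2$ we use a general criterion. Let $g:\B_n^w\to\B_\ell$ be balanced. On $L^2(\B_n^w)$, with the uniform probability measure, let $P$ be the orthogonal projection that averages a function over each fiber of $g$. Call a function {\em additive} if it has the form $\sum_jf_j(y_j)$, where each $f_j$ has mean zero.

\begin{lemma}\label{lem:criterion}
Suppose that $\|P\varphi\|^2\leq\rho\|\varphi\|^2$ for every additive $\varphi$. Draw $wq$ elements of $\B_n$ without replacement, split them into $q$ blocks of length $w$, and apply $g$ to each block. The distance of the result from uniform is
\begin{equation*}
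O\left(\frac{\rho wq}{\sqrt N}+\frac{w^2q}N\right).
\end{equation*}
\end{lemma}

We prove Lemma \ref{lem:criterion} in Section \ref{sec:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(b)]
For $y\in\F_{2^n}^w$ put $d_j:=y_1+y_j$. Let $s:=d_2$ if $d_2\neq0$, and $s:=1$ otherwise. Define
\begin{equation*}
g(y):=\big(d_2,\ldots,d_w,\texttt{TRUNC}_{n,m}(sy_1)\big).
\end{equation*}
This agrees with \eqref{eq:Fw}, where always $y_1\neq y_2$. Distinct inputs of $F_w$ use disjoint calls and the same map $g$. So, for every adversary, the sequence of replies has the distribution described in Lemma \ref{lem:criterion}. It suffices to verify the hypotheses of that lemma with $\rho=2/r$.

Let $K$ be the kernel of $\texttt{TRUNC}_{n,m}$. The fiber of $g$ through $y$ is $\{y+(z,\ldots,z)\mid z\in s^{-1}K\}$, so $g$ is balanced. Let $\chi_\alpha(z):=(-1)^{{\rm tr}(\alpha z)}$, and let $K^\perp$ be the dual of $K$ under the trace form. It has $N/r$ elements. An additive function can be written as $\varphi=\sum_{\alpha\neq0}\sum_jc_{\alpha,j}\chi_\alpha(y_j)$, and then
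\begin{equation*}
P\varphi=\sum_{\alpha\neq0}\chi_\alpha(y_1)\,\one_{\{\alpha/s\in K^\perp\}}\sum_jc_{\alpha,j}\chi_\alpha(d_j).
\end{equation*}
Under the uniform measure, $y_1,d_2,\ldots,d_w$ are independent and uniform. For $\alpha\neq0$, the event $\alpha/s\in K^\perp$ holds for $N/r-1$ nonzero values of $d_2$, so its probability is at most $1/r$. Averaging first over $y_1$ and then over $d_3,\ldots,d_w$, we obtain
\begin{equation*}
\|P\varphi\|^2=\sum_{\alpha\neq0}\E\Big[\one_{\{\alpha/s\in K^\perp\}}\Big(\big(c_{\alpha,1}+c_{\alpha,2}\chi_\alpha(d_2)\big)^2+\sum_{j\geq3}c_{\alpha,j}^2\Big)\Big]\leq\frac2r\|\varphi\|^2.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:main}}\label{sec:lower}

Let $F$ be as in Theorem \ref{thm:lower}. A {\em call} is a pair consisting of the index of a permutation and a point of $\B_n$. We may assume that no evaluation makes the same call twice, since a repeated call can be replaced by a new one whose answer is ignored. Take all the urns of Section \ref{sec:notation} to be $\B_n$. An input $x$ and a tuple of answers $y\in W$ determine the $w$ calls and the output. We denote this output by $g_x(y)$. The clash probability satisfies
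\begin{equation*}
1-\frac{\omega^2}N\leq1-\theta=\prod_i\frac{(N-w_i)_{w_i}}{(N)_{w_i}}\leq\prod_i\Big(1-\frac{w_i}N\Big)^{w_i}\leq e^{-\omega^2/N}.
\end{equation*}
Hence, when $\omega^2\leq N$,
\begin{equation}\label{eq:theta}
\frac{\omega^2}{2N}\leq\theta\leq\frac{\omega^2}N.
\end{equation}

For a set $Q$ of inputs, the {\em fresh model} is the distribution of $(g_x(y^x))_{x\in Q}$, where $(y^x)_{x\in Q}$ is a random fresh sequence. It differs from the distribution of $(F(x))_{x\in Q}$ because different evaluations may share calls. The first lemma says that a secure conversion rarely does so. The second is an attack on the fresh model.

\begin{lemma}\label{lem:sharing}
Suppose that $wr^2/N\leq\frac1{200}$, $\theta\leq\frac18$ and $|Q|\theta\leq\frac12$. If $(F(x))_{x\in Q}$ is within distance $\varepsilon$ of uniform, then the fresh model on $Q$ is within distance $19\varepsilon$ of uniform.
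\end{lemma}

\begin{lemma}\label{lem:attack}
There is an absolute constant $0<\eta\leq\frac1{15}$ such that if $r\sqrt\theta\leq\eta$ and $1\leq u\leq r/\sqrt\theta$, then the distance from uniform of the fresh model on any $2u$ inputs is at least
\begin{equation*}
\frac\eta{24}\min\Big\{u^2\theta,\,\frac{u\sqrt\theta}r\Big\}.
\end{equation*}
\end{lemma}

These lemmas are proved in Sections \ref{sec:sharing} and \ref{sec:attack}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $\eta$ from Lemma \ref{lem:attack}. By the hypothesis and \eqref{eq:theta}, $r\sqrt\theta\leq\eta$. Also, $wr^2/N\leq\omega^2r^2/N\leq\frac1{225}$. Let $u:=\min\{\lfloor q/2\rfloor,\lfloor r/\sqrt\theta\rfloor\}$, and let $Q$ consist of $2u$ of the given inputs. Then $|Q|\theta\leq2\eta$, so both lemmas apply, and the distance in question is $\Omega(\min\{u^2\theta,u\sqrt\theta/r\})$. If $u=\lfloor q/2\rfloor$, then $u\geq q/3$ and the theorem follows from \eqref{eq:theta}. Otherwise $u\geq r/(2\sqrt\theta)$, and the minimum is at least $\frac14$.
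\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:lower} with $\omega=w$. For the upper bound, note that $wr\leq\sqrt N$. Hence $m\leq n/2$ and $w^2q/N\leq wq/(r\sqrt N)$, and Theorem \ref{thm:upper} gives $\Adv_{F_w}(q)=O(wq/(r\sqrt N))$ for every $w\geq1$. Finally, $F_w$ applies balanced maps to the answers to distinct calls, so the birthday bound gives $\Adv_{F_w}(q)\leq(wq)^2/(2N)$.
\end{proof}

\section{Proof of Lemma \ref{lem:update}}\label{sec:update}

Let $I:=[t-1]$, $C:=C_t$ and $v:=v_{t-1}$. For $J\subseteq I$, a {\em matching} of $J$ assigns distinct points to the indices in $J$, with the point of $i$ lying in $C_i$. For $Y\subseteq\B_n$, let $\Phi(J,Y)$ be the number of matchings of $J$ that use no point of $Y$, and let $\Phi(J):=\Phi(J,\emptyset)$. Since the adversary is deterministic, the values of $\pi$ at its queries, given the replies, are uniform among all choices of distinct points from the corresponding cosets. Thus
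\begin{equation}\label{eq:v}
v(z)=\frac{\Phi(I,\{z\})}{\Phi(I)},\qquad v_t(z)=\frac1{v(C)}\sum_{y\in C\setminus\{z\}}\frac{\Phi(I,\{y,z\})}{\Phi(I)}.
\end{equation}

\begin{claim}\label{claim:free}
For all $J\subseteq I$, $i\in J$ and $z\in\B_n$, we have $\Phi(J)\geq\frac r2\Phi(J\setminus\{i\})$ and $\Phi(J,\{z\})\geq\frac12\Phi(J)$.
\end{claim}
\begin{proof}
We use induction on $|J|$; for $J=\emptyset$ the second inequality is clear. By the induction hypothesis,
\begin{equation*}
\Phi(J)=\sum_{y\in C_i}\Phi(J\setminus\{i\},\{y\})\geq\frac r2\Phi(J\setminus\{i\}).
\end{equation*}
So at most a fraction $2/r$ of the matchings of $J$ assign $z$ to $i$. Since $(C_i)_{i\in I}$ is light, at most a fraction $\frac r8\cdot\frac2r\leq\frac12$ of them use $z$.
\end{proof}

For $y\neq z$, a {\em path} of length $k\geq1$ from $z$ to $y$ is a sequence $z=z_0,i_1,z_1,\ldots,i_k,z_k=y$ of distinct points and distinct indices in $I$, with $z_{j-1},z_j\in C_{i_j}$ for every $j$. Let $I_T$ and $Y_T$ be the sets of indices and points of a path $T$. The following is a version of an identity of Heilmann and Lieb \cite{HL}.

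\begin{claim}\label{claim:HL}
For $y\neq z$,
\begin{equation*}
\Phi(I,\{y\})\Phi(I,\{z\})-\Phi(I,\{y,z\})\Phi(I)=\sum_T\Phi(I\setminus I_T,Y_T)^2,
\end{equation*}
where the sum is over all paths from $z$ to $y$.
\end{claim}
\begin{proof}
The first product counts pairs $(M,M')$ of matchings of $I$ in which $M$ avoids $y$ and $M'$ avoids $z$. The second counts pairs in which $M$ avoids both $y$ and $z$. View $M\cup M'$ as a bipartite multigraph on indices and points. In both cases every index has degree $2$ and $z$ has degree at most $1$. So the component of $z$ is either $z$ alone or a path from $z$ to another point. Exchanging $M$ and $M'$ on this component is an involution.

For a pair of the second kind, every point of the component other than $z$ is used by $M$, so the component does not contain $y$. Hence the involution is a bijection between the pairs of the second kind and those pairs of the first kind whose component misses $y$. In each remaining pair of the first kind, $y$ has degree $1$, so the component is a path $T$ from $z$ to $y$. This path determines $M$ and $M'$ on $I_T$. On $I\setminus I_T$ they are two arbitrary matchings that avoid $Y_T$.
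\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:update}]
Claim \ref{claim:free} gives $v\geq\frac12$. For $y\neq z$, put $B(y,z):=v(y)v(z)-\Phi(I,\{y,z\})/\Phi(I)$. By \eqref{eq:v}, the formula in the lemma holds with
\begin{equation*}
\gamma_t(z)=\frac1{v(C)}\sum_{y\in C\setminus\{z\}}B(y,z).
\end{equation*}
By Claim \ref{claim:HL}, $B(y,z)$ is a sum of nonnegative terms indexed by paths. By Claim \ref{claim:free}, the term of a path of length $k$ is at most $(2/r)^{2k}$.

Consider the paths of length $k$ that start at $z$ and end in $C$. There are at most $r/8$ choices for each index and at most $r$ choices for each intermediate point. The last point lies in $C_{i_k}\cap C$, which has at most two elements by \eqref{eq:kernels}. So there are at most $\frac2r(r^2/8)^k$ such paths. Since $v(C)\geq r/2$,
\begin{equation*}
0\leq\gamma_t(z)\leq\frac2r\sum_{k\geq1}\frac2r\Big(\frac{r^2}8\Big)^k\Big(\frac2r\Big)^{2k}=\frac4{r^2}.\qedhere
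\end{equation*}
\end{proof}

\section{Proof of Lemma \ref{lem:criterion}}\label{sec:criterion}

Let $\delta:=\rho wq/\sqrt N+w^2q/N$. We may assume that $\delta\leq\frac1{1000}$. Let $\mu$ be the density of $wq$ draws without replacement, with respect to the uniform measure on $\B_n^{wq}$. Consider its orthogonal (Efron--Stein) decomposition $\mu=\sum_{S\subseteq[wq]}\mu_S$, in which $\mu_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The norms of these components were estimated by Eberhard \cite{Eb} and Dinur \cite{Din1} in their work on sums of permutations. It is convenient to express them as moments. Let $\Gamma$ have density $x^Ne^{-x}/N!$ on $(0,\infty)$, and let $\xi:=N/\Gamma-1$.

\begin{claim}\label{claim:moments}
For every $S\subseteq[wq]$ we have $\|\mu_S\|^2=\E\,\xi^{|S|}$. For every integer $1\leq p\leq wq$ we have $\|\xi\|_p\leq\sqrt{8p/N}$.
\end{claim}
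\begin{proof}
If $|S|=k$, then $\sum_{S'\subseteq S}\|\mu_{S'}\|^2$ is the squared norm of the density of $k$ draws without replacement. This equals $N^k/(N)_k=\E(1+\xi)^k$, and the first assertion follows by M\"obius inversion.

Let $M_k:=\E\,\xi^k$, so that $M_0=1$ and $M_1=0$. The logarithmic derivative of the density of $\Gamma$ is $N/x-1$. For $1\leq k<N$, integration by parts therefore gives $M_{k+1}=\frac kN\E\,\xi^{k-1}(1+\xi)^2$, that is,
\begin{equation*}
M_{k+1}=\frac k{N-k}(M_{k-1}+2M_k).
\end{equation*}
By induction, $M_k\leq(4k/N)^{k/2}$ for $1\leq k\leq N/4$. Indeed, if $a:=\sqrt{4(k+1)/N}\leq1$, then $M_{k+1}\leq\frac{3k}{N-k}a^{k-1}\leq a^{k+1}$. Apply this to whichever of $p$ and $p+1$ is even.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
Since $g$ is balanced, the distance in question is $\frac12\|P^{\otimes q}\mu-1\|_1$. For $J\subseteq[q]$, let $\mu^J$ be the sum of $\mu_S$ over the sets $S$ that meet exactly the blocks in $J$. Then $\mu^\emptyset=1$. If $|J|=1$, then $\|\mu^J\|_1$ is twice the probability of a collision among $w$ independent draws, so it is at most $w^2/N$. The operator $P$ fixes constants and preserves the functions of mean zero. Hence the functions $P^{\otimes q}\mu^J$ are orthogonal, and
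\begin{equation}\label{eq:split}
\|P^{\otimes q}\mu-1\|_1\leq\frac{w^2q}N+\Big(\sum_{|J|\geq2}\|P^{\otimes q}\mu^J\|^2\Big)^{1/2}.
\end{equation}

Write a function of mean zero on one block as $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is additive and $\varphi_2$ is orthogonal to the additive functions. Let $\Lambda\varphi:=2\rho\varphi_1+2\varphi_2$. Then
\begin{equation*}
\langle\varphi,P\varphi\rangle=\|P\varphi\|^2\leq2\|P\varphi_1\|^2+2\|P\varphi_2\|^2\leq\langle\varphi,\Lambda\varphi\rangle.
\end{equation*}
So $0\preceq P\preceq\Lambda$ on the functions of mean zero, and this order passes to tensor powers. Each $\mu_S$ occurring in $\mu^J$ is an eigenvector of $\Lambda^{\otimes J}$. Its eigenvalue has a factor $2\rho$ for each block that $S$ meets once, and a factor $2$ for each block that $S$ meets more than once. By Claim \ref{claim:moments},
\begin{equation*}
\|P^{\otimes q}\mu^J\|^2\leq\langle\mu^J,\Lambda^{\otimes J}\mu^J\rangle=\E\,\zeta^{|J|},\qquad\text{where }\ \zeta:=2\rho w\xi+2\sum_{j=2}^w\binom wj\xi^j.
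\end{equation*}
For $k\leq q$ and $2\leq j\leq w$, the same claim gives
\begin{equation*}
\binom wj\|\xi^j\|_k\leq\Big(\frac{ew}j\Big)^j\Big(\frac{8jk}N\Big)^{j/2}\leq\Big(\frac{30w^2k}N\Big)^{j/2}.
\end{equation*}
Since $30w^2k/N\leq\frac14$, Minkowski's inequality yields
\begin{equation*}
\|\zeta\|_k\leq2\rho w\sqrt{\frac{8k}N}+\frac{120w^2k}N\leq\frac{120k\delta}q.
\end{equation*}
The sum in \eqref{eq:split} is therefore at most
\begin{equation*}
\sum_{k=2}^q\binom qk\Big(\frac{120k\delta}q\Big)^k\leq\sum_{k\geq2}(120e\delta)^k=O(\delta^2).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Lemma \ref{lem:sharing}}\label{sec:sharing}

For $R\subseteq Q$, let $\sigma(R)$ be the probability that the evaluations of $F$ at some two inputs in $R$ share a call. If no call is shared, the tuples of answers form a fresh sequence. Conversely, a fresh sequence for which no call is shared occurs with probability $\prod_i1/(N)_{|R|w_i}$, which is also its probability as a random fresh sequence. So the two distributions agree on the sequences without shared calls. It follows that $\sigma(R)$ may be computed in the fresh model, and that it suffices to prove $\sigma(Q)\leq18\varepsilon$. Let
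\begin{equation*}
\lambda(R):=\sum_{\{x,x'\}\subseteq R}\sigma(\{x,x'\}),
\end{equation*}
where the sum is over unordered pairs of distinct inputs.

\begin{claim}\label{claim:test}
For every $R\subseteq Q$, we have $\varepsilon\geq\sigma(R)-\frac{r^2}N\lambda(R)$.
\end{claim}
\begin{proof}
For $x\neq x'$, consider the pairs of answer tuples that occur at $x$ and $x'$ with positive probability and involve a shared call. Each such pair prescribes at most $2w-1$ values of the permutations, so its probability is at least $N^{-(2w-1)}$. Hence there are at most $\sigma(\{x,x'\})N^{2w-1}$ such pairs. Let $E_{x,x'}$ be the set of pairs of outputs that they produce. There are $N^{2w}/r^2$ pairs of outputs in all, so a uniform pair lies in $E_{x,x'}$ with probability at most $\sigma(\{x,x'\})r^2/N$.

Now test whether the replies at some $x,x'\in R$ lie in $E_{x,x'}$. This test accepts $F$ with probability at least $\sigma(R)$, and accepts uniform replies with probability at most $\lambda(R)r^2/N$.
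\end{proof}

\begin{claim}\label{claim:second}
If $\sigma(R)<\frac19$, then $\lambda(R)\leq22w\,\sigma(R)$, and $\lambda(R\cup\{x\})\leq11w$ for every $x\in Q\setminus R$.
\end{claim}
\begin{proof}
We work in the fresh model. For a call $a$, let $X_a$ be the number of inputs in $R$ whose evaluation makes this call. By \eqref{eq:dom}, $\E X_a^2\leq\E X_a+2(\E X_a)^2$. If $\E X_a\geq4$, the Paley--Zygmund inequality would give $\sigma(R)\geq\Pr(X_a\geq\frac12\E X_a)\geq\frac14\cdot\frac49=\frac19$. Hence $\E X_a<4$ for every $a$.

Condition on the tuples of one or two inputs of $Q$, and let $x$ be one of them. The $w$ calls of $x$ are now fixed. By \eqref{eq:dom}, the expected number of the remaining inputs in $R$ that share a call with $x$ is at most $8w$. In particular, $\lambda(R\cup\{x\})\leq\lambda(R)+8w$.

Let $X$ be the number of pairs in $R$ that share a call, so that $\E X=\lambda(R)$. Given the tuples of two inputs, the joint law of two other tuples is their unconditional law, conditioned on an event of probability at least $1-4\theta\geq\frac12$. So, given the tuples of any two inputs in $R$, the expectation of $X$ is at most $1+16w+2\lambda(R)$. Hence $\E X^2\leq\lambda(R)(17w+2\lambda(R))$, and by the Cauchy--Schwarz inequality,
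\begin{equation*}
\sigma(R)=\Pr(X>0)\geq\frac{\lambda(R)}{17w+2\lambda(R)}.
\end{equation*}
Since $\sigma(R)<\frac19$, this gives $\lambda(R)\leq22w\,\sigma(R)\leq3w$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sharing}]
If $\sigma(Q)<\frac19$, the two claims give $\varepsilon\geq(1-22wr^2/N)\sigma(Q)\geq\frac12\sigma(Q)$. Otherwise, let $R\subseteq Q$ be minimal with $\sigma(R)\geq\frac19$. Applying Claim \ref{claim:second} to $R$ with one element removed, we get $\lambda(R)\leq11w$. Then Claim \ref{claim:test} gives $\varepsilon\geq\frac19-\frac{11}{200}\geq\frac1{18}$. In both cases $\sigma(Q)\leq18\varepsilon$.
\end{proof}

\section{Proof of Lemma \ref{lem:attack}}\label{sec:attack}

The constant $\eta\leq\frac1{15}$ will be chosen at the end, and the implied constants in this section do not depend on it. Put
\begin{equation*}
\beta:=4r^2\theta,\qquad L:=\frac{\max\{1,ur\sqrt\theta\}}\eta,\qquad\delta:=\frac{u^2\theta}L=\eta\min\Big\{u^2\theta,\frac{u\sqrt\theta}r\Big\}.
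\end{equation*}
The hypotheses of the lemma imply that
\begin{equation}\label{eq:small}
u\theta\leq\eta,\qquad\delta\leq\eta,\qquad\frac1L\leq\eta,\qquad\beta\leq4\eta^2,\qquad\frac{u\beta}L\leq4\eta^2,\qquad\frac{u^2\beta}{L^2}\leq4\eta^2.
\end{equation}
Let $\varepsilon$ be the distance of the fresh model from uniform. We must show that $\varepsilon\geq\delta/24$, so we may assume that $\varepsilon\leq\frac1{16}$. Split the inputs into two sets $A$ and $B$, each of size $u$.

For an input $x$, the {\em $x$-cell} of $y\in W$ is the fiber of $g_x$ that contains $y$. A cell is {\em small} if it has at most $2r$ elements. The output of any other cell has probability greater than $2r/N^w$, which is twice its uniform probability. Hence
\begin{equation}\label{eq:large}
\Pr(\text{the $x$-cell of a uniform $y\in W$ is not small})\leq2\varepsilon.
\end{equation}
For $s\in A$ and $t\in B$, let $I_{st}(y,y'):=1$ if the $s$-cell of $y$ and the $t$-cell of $y'$ are both small, and some element of the first clashes with some element of the second. Otherwise let $I_{st}(y,y'):=0$. At most $2r\theta|W|$ tuples clash with an element of a given small cell. The small cells that contain these tuples cover at most $4r^2\theta|W|$ tuples. So every row and every column of $I_{st}$ has mean at most $\beta$. Let
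\begin{equation*}
\psi_{st}(y,y'):=I_{st}(y,y')-\E_zI_{st}(y,z)-\E_zI_{st}(z,y')+\E_{z,z'}I_{st}(z,z'),
\end{equation*}
where $z,z'$ are independent and uniform in $W$. Then $|\psi_{st}-I_{st}|\leq2\beta$ and $|\psi_{st}|\leq2$. Every row and every column of $\psi_{st}$ has mean zero and mean square at most $2\beta+8\beta^2\leq4\beta$.

The statistic that we use is the centered count of potential clashes,
\begin{equation*}
S:=\sum_{t\in B}f_t(y^t),\qquad\text{where }\ f_t(y):=\sum_{s\in A}\psi_{st}(y^s,y).
\end{equation*}
It is a function of the outputs alone. Let $h$ be the indicator of the set of tuples that clash with $y^s$ for some $s\in A$. Its mean $\kappa\leq u\theta$ is not random. Put
\begin{equation*}
D_t:=\frac{\langle h,f_t\rangle}{1-\kappa}.
\end{equation*}
Note that $h$, $f_t$ and $D_t$ depend only on $(y^s)_{s\in A}$, and that $f_t$ has mean zero on $W$.

\begin{claim}\label{claim:estimates}
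For every $t\in B$ and $y\in W$,
\begin{subequations}
\begin{align}
\E f_t(y)^2&\leq8u\beta,\label{eq:e1}\\
\E\langle h,f_t^2\rangle&=O\big(u\theta(1+u\beta)\big),\label{eq:e2}\\
\E D_t&\geq u\theta/2,\label{eq:e3}\\
\E D_t^2&=O(u^2\theta^2).\label{eq:e4}
\end{align}
\end{subequations}
\end{claim}

We deduce the lemma from the claim, and prove the claim afterwards.

\begin{proof}[Proof of Lemma \ref{lem:attack}]
Let $\E_1$ denote expectation when $(y^x)_{x\in A\cup B}$ is a random fresh sequence. Let $\E_0$ denote expectation when $(y^s)_{s\in A}$ and $(y^t)_{t\in B}$ are two independent random fresh sequences. The outputs are within distance $\varepsilon$ of uniform in the first case, and within distance $2\varepsilon$ in the second. Hence
\begin{equation}\label{eq:six}
\big|\E_1e^{iS/L}-\E_0e^{iS/L}\big|\leq6\varepsilon.
\end{equation}

The sequence $(y^s)_{s\in A}$ has the same distribution in both cases; condition on it. Let $z_t$ be the average of $e^{if_t/L}$ over $W$, and let $z'_t$ be its average over $\{h=0\}$. Under $\E_0$, the sequence $(y^t)_{t\in B}$ is a random fresh sequence for the original urns. Under $\E_1$ it is a random fresh sequence for the reduced urns, whose clash probability is at most $2\theta$. In either case, the standard deviation of $e^{if_t(y^t)/L}$ is at most $2\|f_t\|/L$. By Lemma \ref{lem:fresh}(c) and \eqref{eq:e1}, replacing $\E_0e^{iS/L}$ by $\E\prod_tz_t$, or $\E_1e^{iS/L}$ by $\E\prod_tz'_t$, causes an error of
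\begin{equation*}
O\Big(\sqrt u\,\theta\cdot u\cdot\frac{\sqrt{u\beta}}L\Big)=O(\sqrt\beta\,\delta)=O(\eta\delta).
\end{equation*}
Order $B$ arbitrarily, and let $M_t:=\prod_{j<t}z'_j\prod_{j>t}z_j$. Telescoping, we get
\begin{equation}\label{eq:telescope}
\E_1e^{iS/L}-\E_0e^{iS/L}=\sum_{t\in B}\E\big[(z'_t-z_t)M_t\big]+O(\eta\delta).
\end{equation}

Since $|e^{ix}-1-ix|\leq x^2/2$ and $f_t$ has mean zero,
\begin{equation*}
z'_t-z_t=-\frac{\langle h-\kappa,e^{if_t/L}\rangle}{1-\kappa}=-\frac{iD_t}L+R_t,\qquad\text{where }\ |R_t|\leq\frac{\langle h+\kappa,f_t^2\rangle}{L^2}.
\end{equation*}
By \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:small},
\begin{equation*}
\sum_t\E|R_t|=O\Big(\delta\,\frac{1+u\beta}L\Big)=O(\eta\delta).
\end{equation*}
Together with \eqref{eq:e4}, this gives $\sum_t\E|z'_t-z_t|=O(\delta)=O(\eta)$. Also $|1-z_t|\leq\|f_t\|^2/(2L^2)$, so $\sum_t\E|1-z_t|=O(u^2\beta/L^2)=O(\eta)$. All the $z_j$ and $z'_j$ lie in the unit disc. Therefore
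\begin{equation*}
\E|1-M_t|^2\leq2\,\E|1-M_t|=O(\eta).
\end{equation*}
By \eqref{eq:e4} and the Cauchy--Schwarz inequality, $\E[D_tM_t]=\E D_t+O(\sqrt\eta\,u\theta)$. Substituting into \eqref{eq:telescope},
\begin{equation*}
\E_1e^{iS/L}-\E_0e^{iS/L}=-\frac iL\sum_{t\in B}\E D_t+O(\sqrt\eta\,\delta).
\end{equation*}
By \eqref{eq:e3}, the first term on the right has modulus at least $\delta/2$. If $\eta$ is a small enough absolute constant, the error has modulus at most $\delta/4$. Then \eqref{eq:six} gives $\varepsilon\geq\delta/24$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:estimates}]
Fix $t$, and write $f:=f_t$ and $\psi_s:=\psi_{st}(y^s,\cdot)$. Let $f^{-s}:=f-\psi_s$, and let $h^{-s}$ be defined as $h$ is, but with $y^s$ omitted. Neither depends on $y^s$, and $0\leq h(y)-h^{-s}(y)\leq\one_{\{y\sim y^s\}}$.

For fixed $y$, we have $\E\psi_s(y)=0$ and $\E\psi_s(y)^2\leq4\beta$. So \eqref{eq:e1} follows from Lemma \ref{lem:fresh}(a) with $Z=f(y)$ and $Z_s=f^{-s}(y)$. The same bound holds for $f^{-s}(y)$. By \eqref{eq:dom}, it follows that
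\begin{equation}\label{eq:local}
\E\big[\one_{\{y\sim y^s\}}f^{-s}(y)^2\big]\leq16u\theta\beta.
\end{equation}
Since $h(y)f(y)^2\leq\sum_s\one_{\{y\sim y^s\}}\big(2f^{-s}(y)^2+8\big)$, this implies \eqref{eq:e2}.

The number $-D_t$ is the average of $f$ over $\{h=0\}$. If $y^*$ is uniform in this set, then $(y^s,y^*)$ is a uniform non-clashing pair for each $s$. As $\psi_{st}$ has mean zero,
\begin{equation*}
\E D_t=-\sum_s\E[\psi_{st}(y,y')\mid y\not\sim y']=\frac\theta{1-\theta}\sum_s\E[\psi_{st}(y,y')\mid y\sim y'],
\end{equation*}
where $y,y'$ are independent and uniform. Given $y\sim y'$, each of $y$ and $y'$ is still uniform, and $I_{st}(y,y')=1$ whenever both cells are small. By \eqref{eq:large}, each conditional expectation in the last sum lies between $1-4\varepsilon-2\beta\geq\frac12$ and $2$. This proves \eqref{eq:e3}, and also shows that $\E D_t\leq4u\theta$.

It remains to bound the variance of $Z:=\langle h,f\rangle$. With $Z_s:=\langle h^{-s},f^{-s}\rangle$,
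\begin{equation*}
Z-Z_s=\langle h-h^{-s},f^{-s}\rangle+\langle h-h^{-s},\psi_s\rangle+\langle h^{-s},\psi_s\rangle.
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:local}, the first term has mean square at most $16u\theta^2\beta$. The second has modulus at most $2\theta$. For the third, \eqref{eq:dom} allows us to treat $y^s$ as independent of the other tuples, at the cost of a factor $2$. Lemma \ref{lem:fresh}(b), applied for each value of $y^s$, then bounds its mean square by $16u\theta^2\beta$. By Lemma \ref{lem:fresh}(a), $\Var Z=O(u\theta^2+u^2\theta^2\beta)=O(u^2\theta^2)$, and \eqref{eq:e4} follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:fresh}}

For (a), consider the Markov chain on fresh sequences that chooses $s\in[u]$ uniformly and resamples $y^s$ given the other terms. It is reversible with respect to the uniform distribution. We bound its spectral gap by contraction, as in \cite[Theorem 13.1]{LP}.

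Take two fresh sequences that differ in $d$ positions, and update the same position in both. The two new terms are uniform on sets of equal size, which is at least $\frac34|W|$. Each of these sets has at most $d\theta|W|$ elements outside the other. So the new terms can be coupled to differ with probability at most $\frac43d\theta\leq\frac d{3u}$. The expected number of differing positions after one step is then at most
\begin{equation*}
d-\frac du+\frac d{3u}\leq\Big(1-\frac1{2u}\Big)d.
\end{equation*}
Thus the transition operator multiplies Lipschitz constants with respect to the Hamming distance by at most $1-\frac1{2u}$. Every nonconstant eigenfunction therefore has eigenvalue at most $1-\frac1{2u}$. The resulting Poincar\'e inequality is
\begin{equation*}
\Var Z\leq2u\cdot\frac1u\sum_s\E\Var\big(Z\mid(y^j)_{j\neq s}\big)\leq2\sum_s\E|Z-Z_s|^2.
\end{equation*}

For (b), let $Z:=\langle h,\varphi\rangle$, and define $Z_s$ in the same way with $y^s$ omitted. By symmetry, $\E h(y)$ does not depend on $y$, so $\E Z=0$. By the Cauchy--Schwarz inequality,
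\begin{equation*}
|Z-Z_s|^2\leq\theta\,\E_y\big[\one_{\{y\sim y^s\}}|\varphi(y)|^2\big].
\end{equation*}
The right-hand side has expectation $\theta^2\|\varphi\|^2$, so (b) follows from (a).

For (c), let $h_t$ be the indicator of the tuples that clash with one of $y^1,\ldots,y^{t-1}$, and let $\kappa_t\leq\frac14$ be its mean. Then
\begin{equation*}
\E[\varphi_t(y^t)\mid y^1,\ldots,y^{t-1}]-\E\varphi_t=-\frac{\langle h_t,\varphi_t-\E\varphi_t\rangle}{1-\kappa_t}.
\end{equation*}
By (b), the expected modulus of this quantity is at most $\frac43\sqrt{2u}\,\theta\|\varphi_t-\E\varphi_t\|\leq2\sqrt u\,\theta\|\varphi_t-\E\varphi_t\|$. Replacing $\varphi_t(y^t)$ by $\E\varphi_t$ in the product, successively for $t=u,u-1,\ldots,1$, proves (c). \qed

\end{document}
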